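\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Set}[1]{\left\{\, #1 \,\right\}}
\newcommand{\Span}[1]{\langle\, #1 \,\rangle}
\newcommand{\Order}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Tr}{Tr}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Assu}{Cryptographic Assumption}

\begin{document}


\title[Cipher groups that are alternating]
{When the round functions of an AES-like cipher generate the
alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
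We give a necessary and sufficient condition for the round functions
of an AES-like cipher to generate the alternating group, with no
assumption on the S-boxes or on the mixing layer, and we show that it
can be checked in polynomial time. When the $m$-bit S-boxes admit no
linear partition, and one of them has differential uniformity less
than $2^{\lfloor m/2\rfloor+1}$, the condition says that a matrix of
zeros and ones attached to the mixing layer is primitive. The bound is
sharp for every even $m\ge 6$. We also deal with ciphers whose layers
vary from round to round.
\end{abstract}

\maketitle

\section{Introduction}

The study of the permutation group generated by a block cipher goes
back to Coppersmith and Grossman~\cite{CG}. Kaliski, Rivest and
Sherman~\cite{KRS} explained how to attack a cipher whose group is
small, and Paterson~\cite{Pat} how to hide a trapdoor in one whose
group is imprimitive. One would therefore like the group $G$ generated
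by the round functions to be the alternating group. For AES this was
established by Wernsdorf~\cite{Wer}. Sufficient conditions that apply
to families of ciphers were found by Maslov~\cite{Mas}, and by Sparr
and Wernsdorf~\cite{SW}.

Caranti, Dalla Volta and Sala~\cite{ONS} approached the question
through the O'Nan-Scott theorem. They assume that the S-boxes are
involutions, that their derivatives have large images, that they have
no large proper invariant subspaces, and that the mixing layer
diffuses quickly. To exclude the affine case they also require the
S-boxes to be \emph{anti-crooked}: no derivative in a nonzero
direction has a coset of a subspace as its image. Variants of these
assumptions appear in~\cite{Impr, ACDVS}. The strongest result of this
kind known to us is due to Aragona, Calderini, Tortora and
Tota~\cite{ACTT}. Besides conditions of uniformity and
anti-invariance, and a strongly proper mixing layer, it needs one of
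the following: all S-boxes are anti-crooked, or the group of one S-box
is already known to contain the alternating group, or the S-boxes have
$m\le5$ bits.

All these conditions are only sufficient. The aim of this paper is to
determine exactly when $G$ is the alternating group. It follows rather
quickly from a theorem of Li~\cite{Li} that there are just two
obstructions, an infinite trail of subspaces and a hidden sum. Most of
our work concerns hidden sums; the problem of recognizing the round
functions that have one is raised in~\cite{CCS}. We show that a hidden
sum forces a definite weakness in \emph{every} S-box, and that under
mild conditions it splits along the S-boxes. This yields a simple
criterion for all the S-boxes covered by~\cite{ONS, ACTT}, and many
more. For arbitrary S-boxes we obtain a criterion that can be checked
in time polynomial in the size of the description of the cipher,
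although $G$ has exponential degree.

When the rounds are not all equal, Calderini~\cite{Cal} gave
conditions for the cipher with independent subkeys to generate a
primitive group, and asked for conditions under which this group is
alternating. We answer this question in Section~\ref{sec:rounds}. We
obtain no result for the actual key schedule of AES.

\section{Preliminaries}\label{sec:prelim}

Our notation is close to that of~\cite{ONS}; in particular, maps act
on the right. The message space is a vector space
\begin{equation*}
  V=V_1\oplus\dots\oplus V_n
\end{equation*}
over $\GF(2)$, with $n\ge2$ and $\dim V_i=m\ge2$. We put $d=mn$, and
write $x_i=x\pi_i$ for the component of $x$ in $V_i$. A \emph{wall} is
a sum of some of the $V_i$, other than $0$ and $V$. Let $T$ be the
group of the translations $\sigma_v:x\mapsto x+v$.

The round functions are the maps $\rho\sigma_k$, for $k\in V$, where
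$\rho=\gamma\lambda$. Here $\lambda\in\GL(V)$ is the mixing layer, and
\begin{equation*}
  x\gamma=x_1\gamma_1+\dots+x_n\gamma_n
\end{equation*}
for permutations $\gamma_i$ of $V_i$, the S-boxes. Since constants can
be moved into the key, we take $0\gamma=0$. The round functions
generate
\begin{equation*}
  G=\Span{T,\rho}.
\end{equation*}
We have $G\le\Alt(V)$. Indeed, a nontrivial translation is a product
of $2^{d-1}$ transpositions, $\GL(V)$ is perfect, and a permutation
acting on one component only repeats each of its cycles $2^{d-m}$
times.

Let $f$ be a permutation of a vector space $X$ over $\GF(2)$, with
$0f=0$. Its \emph{derivative} in the direction $u$ is
\begin{equation*}
  \partial_uf:x\mapsto(x+u)f+xf.
\end{equation*}
The \emph{differential uniformity} of $f$ is the largest size of a
fibre of $\partial_uf$, for $u\ne0$. A \emph{linear structure} of $f$
is a $u\ne0$ such that $\partial_uf$ is constant. We say that $f$ has
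a \emph{linear component} if $f\phi$ is linear for some nonzero linear
functional $\phi$.

We say that $f$ \emph{carries} a subspace $U$ to a subspace $U'$ if it
maps each coset of $U$ onto a coset of $U'$. Equivalently, $\dim
U=\dim U'$, and $U'$ contains the image of $\partial_uf$ for all $u\in
U$. An \emph{infinite trail} for $\rho$ is a sequence $U_0,U_1,\dots$
of nonzero proper subspaces of $V$, each carried by $\rho$ to the
next. These are the linear partitions of~\cite{BBF}, or the subspace
trails of~\cite{GRR} of constant dimension.

A \emph{hidden sum} on $X$ is an operation $\circ$ that makes $X$ into
a vector space over $\GF(2)$, with the same zero, and for which all
the maps $x\mapsto x+v$ are affine. (We allow $\circ$ to be $+$.) A
hidden sum on $V$ is \emph{parallel} if $x\circ y=\sum_i(x_i\circ_i
y_i)$ for hidden sums $\circ_i$ on the $V_i$. We say that $\rho$
\emph{has} the hidden sum $\circ$ if $\rho$ is linear with respect to
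it, that is, if $G\le\AGL(V,\circ)$.

Our first two results make no assumption on $\gamma$ or $\lambda$.

\begin{theorem}\label{th:general}
The following are equivalent.
\begin{enumerate}
\item $G=\Alt(V)$.
\item For some, or equivalently every, $\ell\ge1$, the cipher with
  $\ell$ rounds and independent subkeys generates $\Alt(V)$.
\item $\rho$ has no infinite trail and no hidden sum.
\end{enumerate}
There is a deterministic algorithm which, given the tables of the
S-boxes and the matrix of $\lambda$, decides whether these conditions
hold in time polynomial in $n$ and $2^m$.
\end{theorem}

Recall that $\lambda$ has \emph{branch number} $2$ if $V_i\lambda\cap
V_j\ne0$ for some $i,j$, and branch number at least $3$ otherwise.

\begin{theorem}\label{th:hidden}
Suppose $\rho$ has a hidden sum $\circ$.
\begin{enumerate}
\item\label{h:coset} Every S-box has a derivative, in a nonzero
  direction, whose image is a coset of a subspace of dimension less
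  than $m/2$. In particular, every S-box has differential uniformity
  at least $2^{\lfloor m/2\rfloor+1}$.
\item\label{h:small} If $m\le5$, every S-box has a linear component.
\item\label{h:parallel} If no S-box has a linear structure or a linear
  component, then $\circ$ is parallel, and $\lambda$ has branch number
  $2$.
\end{enumerate}
\end{theorem}

Thus a single S-box of differential uniformity at most $2^{m/2}$ makes
the absence of infinite trails equivalent to $G=\Alt(V)$.

The criterion becomes very simple under the following

\begin{Assu}
Each S-box $\gamma_i$ is \emph{primitive}: the only subspaces of $V_i$
that it carries to subspaces are $0$ and $V_i$.
\end{Assu}

A primitive S-box has no linear structure, as it carries no line to a
line, and no linear component, as it carries no hyperplane to a
hyperplane.

Let $A(\lambda)$ be the $n\times n$ matrix whose $(i,j)$ entry is $1$
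if $V_i\lambda\pi_j\ne0$, and $0$ otherwise. (The use of the
corresponding digraph goes back at least to~\cite{Mas}.) A nonnegative
matrix is \emph{primitive} if one of its powers has all entries
positive.

\begin{theorem}\label{th:main}
Under the Cryptographic Assumption, $G=\Alt(V)$ if and only if
$A(\lambda)$ is primitive and $\rho$ has no parallel hidden sum.

Suppose moreover that at least one of the following holds.
\begin{enumerate}
\item[(a)] For some S-box, no derivative in a nonzero direction has as
  its image a coset of a subspace of dimension less than $m/2$. This
  is the case if its differential uniformity is less than $2^{\lfloor
  m/2\rfloor+1}$.
\item[(b)] $m\le5$.
\item[(c)] $\lambda$ has branch number at least $3$.
\end{enumerate}
Then $G=\Alt(V)$ if and only if $A(\lambda)$ is primitive.
\end{theorem}

The Cryptographic Assumption cannot be weakened here, and none of the
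numerical bounds in (a), (b), (c) can be improved in general.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item If some S-box is not primitive, there is a $\lambda$ such that
  all entries of $A(\lambda)$ are $1$, and $G$ is imprimitive.
\item Let $m\ge6$ be even, and $n\ge2$. There are primitive S-boxes of
  differential uniformity $2^{m/2+1}$, and a $\lambda$ such that all
  entries of $A(\lambda)$ are $1$, for which $G$ is primitive of
  affine type.
\end{enumerate}
\end{theorem}

Let us compare these statements with the earlier ones. The conditions
of uniformity and anti-invariance of~\cite{ONS, ACTT} imply that the
S-boxes are primitive; see \cite[Section~3]{ONS} and
\cite[Section~4]{ACTT}. The conditions on the mixing layer in those
papers imply that $A(\lambda)$ is primitive, by
Lemma~\ref{lem:matrix} below. A single anti-crooked S-box gives~(a).
Finally, an S-box whose group contains $\Alt(V_i)$, with $m\ge3$, is
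incompatible with a parallel hidden sum. So Theorem~\ref{th:main}
contains the main results of both papers.

If $\gamma_i$ carries $U\ne0$ to $U'$, then $U'\setminus\{0\}$
contains the image of a derivative in a nonzero direction. Hence an
S-box of differential uniformity $2$ is primitive, and so is one of
differential uniformity $4$ without linear components. For such
S-boxes (a) or (b) holds, and thus \emph{$G=\Alt(V)$ if and only if
$A(\lambda)$ is primitive}. This covers AES and PRESENT. It also
covers $x\mapsto x^3$ on $\GF(2^m)$ for every odd $m\ge3$, although
the image of each derivative in a nonzero direction is then a coset of
a hyperplane.

\section{Primitivity}\label{sec:prim}

The first two lemmas are versions of arguments from~\cite{Impr, BBF,
Cal}. We allow the rounds to differ, as this will be needed in
Section~\ref{sec:rounds}.

Let $\rho_1,\rho_2,\dots$ be a finite or infinite sequence of
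permutations of $V$ that fix $0$. A \emph{trail} for it is a sequence
$U_0,U_1,\dots$ of nonzero proper subspaces such that each $\rho_h$
carries $U_{h-1}$ to $U_h$. Put $P_0=1$, $P_h=\rho_1\cdots\rho_h$, and
\begin{equation}\label{eq:N}
  N=\Span{P_hTP_h^{-1}:h\ge0}.
\end{equation}

\begin{lemma}\label{lem:trail}
$N$ is imprimitive if and only if the sequence has a trail.
\end{lemma}

\begin{proof}
A partition $\mathcal B$ of $V$ is invariant under $P_hTP_h^{-1}$ if
and only if $\mathcal BP_h$ is invariant under $T$, that is, if and
only if $\mathcal BP_h$ consists of the cosets of a subspace $U_h$.
\end{proof}

For $u\in V$ and $x\in V_i$ we have
\begin{equation}\label{eq:brick}
  x\,\partial_u\gamma+u\gamma=x\,\partial_{u_i}\gamma_i+u_i\gamma_i\in V_i.
\end{equation}
This vanishes for all $x\in V_i$ exactly when $u_i$ is zero or a
linear structure of $\gamma_i$.

\begin{lemma}\label{lem:wall}
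Under the Cryptographic Assumption, $\gamma$ carries a nonzero proper
subspace $U$ to $U'$ if and only if $U$ is a wall and $U'=U$.
\end{lemma}

\begin{proof}
It is clear that $\gamma$ carries each wall to itself. Conversely,
suppose $\gamma$ carries $U$ to $U'$. Intersecting the cosets with
$V_i$, we see that $\gamma_i$ carries $U\cap V_i$ to $U'\cap V_i$, so
these are both $0$ or both $V_i$. If $u_i\ne0$ for some $u\in U$,
then~\eqref{eq:brick} gives a nonzero element of $U'\cap V_i$. Hence
$U$ is a wall, and $U'=U\gamma=U$.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $\lambda_1,\lambda_2,\ldots\in\GL(V)$ be periodic, with period
$\ell$. There is a wall $W$ such that $W\lambda_1\cdots\lambda_h$ is a
wall for all $h$ if and only if $A=A(\lambda_1)\cdots A(\lambda_\ell)$
is not primitive.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,n\}$ write $V_I=\bigoplus_{i\in I}V_i$. Given
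$I_0$, define $I_h$ to be the smallest set such that
$V_{I_{h-1}}\lambda_h\subseteq V_{I_h}$. Then
$\Order{I_h}\ge\Order{I_{h-1}}$, with equality if and only if
$V_{I_{h-1}}\lambda_h=V_{I_h}$. Also, $I_{t\ell}$ is the union of the
supports of the rows of $A^t$ indexed by $I_0$.

If $W=V_{I_0}$ is as in the statement, all the $I_h$ have the same
size, less than $n$, so $A$ is not primitive. If $A$ is not primitive,
there is a singleton $I_0$ such that $\Order{I_h}<n$ for all $h$. Then
$\Order{I_h}$ is eventually constant, and we take $W=V_{I_{t\ell}}$
for large $t$.
\end{proof}

In particular, under the Cryptographic Assumption $\rho$ has no
infinite trail if and only if $A(\lambda)$ is primitive.

\begin{proof}[Proof of Theorem~\ref{th:sharp}(1)]
Say $\gamma_1$ carries $U$ to $U'$, where $0\ne U\ne V_1$. Choose
$\alpha\in\GL(V)$ that leaves each $V_i$ invariant, with $U'\alpha=U$.
Choose a linear functional $\phi$ on $V$ that vanishes on $U$ but on
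no $V_i$, and nonzero vectors $w_i\in V_i\cap\ker\phi$. Let $\lambda$
be $\alpha$ followed by the transvection $x\mapsto
x+(x\phi)(w_1+\dots+w_n)$. All entries of $A(\lambda)$ are $1$, and
$\rho$ carries $U$ to itself. The cosets of $U$ are thus blocks for
$G$.
\end{proof}

\section{O'Nan-Scott}\label{sec:ons}

We use the following special case of Li's refinement of the
O'Nan-Scott theorem, which depends on the classification of finite
simple groups. For this form of it see \cite[Section~4]{ONS} and
\cite[Section~3]{ACTT}.

\begin{theorem}[{\cite[Theorem~1.1]{Li}}]\label{th:Li}
Let $X$ be a primitive group on $V$ that contains an elementary
abelian regular subgroup. Then one of the following holds.
\begin{enumerate}
\item $X$ is contained in a conjugate of $\AGL(V)$ in $\Sym(V)$.
\item $X$ contains $\Alt(V)$.
\item\label{Li:wr} The socle of $X$ is $S=S_1\times\dots\times S_c$ in
  product action, where $c>1$ divides $d$ and $S_j\cong\Alt(2^{d/c})$.
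  Every elementary abelian regular subgroup of $X$ lies in $S$.
\end{enumerate}
\end{theorem}

In the first case we may take $0$ as the origin of the affine space,
so that $X\le\AGL(V,\circ)$ for a vector space structure $\circ$ with
zero $0$. If $T\le X$, this is a hidden sum.

\begin{lemma}\label{lem:ons}
Let $N$ be as in~\eqref{eq:N}, and $N\le X\le\Alt(V)$. If $N$ is
primitive, then either $X=\Alt(V)$, or $X\le\AGL(V,\circ)$ for a
hidden sum $\circ$.
\end{lemma}

\begin{proof}
The group $X$ is primitive. In case~\eqref{Li:wr} of
Theorem~\ref{th:Li} all the $P_hTP_h^{-1}$ would lie in $S$, and the
orbits of $S_1$ would be blocks for $N$.
\end{proof}

We can now prove the equivalences of Theorem~\ref{th:general}. Take
$\rho_h=\rho$ for all $h\ge1$, so that $N$ is the normal closure of
$T$ in $G$. If $G=\Alt(V)$, then $N=G$ by simplicity. So there is no
infinite trail, by Lemma~\ref{lem:trail}, and $G$ is too large to lie
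in an affine group. Conversely, (3) implies (1) by
Lemmas~\ref{lem:trail} and~\ref{lem:ons}.

The group generated by the maps
$\rho\sigma_{k_1}\cdots\rho\sigma_{k_\ell}$ contains $\rho^\ell$, and
$\rho^hT\rho^{-h}$ for $1\le h\le\ell$. It thus lies between $N$ and
$G$, and this shows that (1) and (2) are equivalent. The algorithm
will be given in Section~\ref{sec:algorithm}.

\section{The affine case}\label{sec:affine}

In this section we prove Theorems~\ref{th:hidden} and~\ref{th:main}.

Let $\circ$ be a hidden sum on $V$. By~\cite[Theorem~1]{Affine}, the
formula
\begin{equation*}
  x+y=x\circ y\circ xy
\end{equation*}
defines a product which makes $(V,\circ,\cdot)$ into a commutative,
associative, nilpotent ring. From $x+x=0$ we get $x^2=0$. A
$\circ$-subspace is closed under $+$ if and only if it is a subring,
and for an ideal $I$ we have $x+I=x\circ I$. All of this also applies
with $+$ replaced by any other elementary abelian group law on $V$,
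with zero $0$, whose translations are $\circ$-affine.

If $\rho$ has the hidden sum $\circ$, then $\gamma T\gamma^{-1}=\rho
T\rho^{-1}$ lies in $\AGL(V,\circ)$. For most of
Theorem~\ref{th:hidden} this is all we need.

\begin{proposition}\label{prop:local}
Let $\circ$ be a hidden sum on $V$ such that $\gamma
T\gamma^{-1}\le\AGL(V,\circ)$. Then statements~\eqref{h:coset}
and~\eqref{h:small} of Theorem~\ref{th:hidden} hold. If no S-box has a
linear structure or a linear component, then $\circ$ is parallel.
\end{proposition}

Differentiating in a direction that annihilates the ring is the idea
of \cite[Section~5]{ONS}, and the dimension count for $m\le5$ is
adapted from \cite[Section~3]{ACTT}. Lower bounds for the differential
uniformity of a $\circ$-affine map were obtained by Calderini and
Sala~\cite{CS}. The difficulty here is to pass to a single S-box,
since $\circ$ need not respect the decomposition of $V$.

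\begin{proof}
Fix $i$, and let $B=B_i=\bigoplus_{j\ne i}V_j$. Let $g$ be the
permutation of $V$ that acts as $\gamma_i$ on the $i$-th component and
leaves the others unchanged. Define
\begin{equation*}
  x\boxplus y=(xg+yg)g^{-1}.
\end{equation*}
A translation for $\boxplus$ is the product of an element of $\gamma
T\gamma^{-1}$ and an element of $T$, so it is $\circ$-affine. We
obtain a second ring $(V,\circ,*)$, with $x\boxplus y=x\circ
y\circ(x*y)$. Consider the $\circ$-subspace
\begin{equation*}
  Z=\Set{z\in V: xz=x*z\text{ for all $x\in V$}}.
\end{equation*}
We have $z\in Z$ if and only if $(x+z)g=xg+zg$ for all $x$. Hence
$Z=Z_i\oplus B$, where $Z_i$ consists of $0$ and the linear structures
of $\gamma_i$. As $Z$ is closed under $+$, it is a subring, for both
products.

\smallskip
\emph{Proof of~\eqref{h:coset}.} If $Z_i\ne0$, some derivative of
$\gamma_i$ in a nonzero direction is constant, and we are done. So let
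$Z=B$. Write $V^k$ for the powers of the ring $(V,\circ,\cdot)$. Take
the largest $k$ such that $V^k\not\subseteq B$, and choose $y\in
V^k\setminus B$, so that $y_i\ne0$. The ideal $I=V^{k+1}$ lies in $Z$,
and thus is an ideal for $*$ as well. Therefore $g$ and all our
operations pass to $V/I=V_i\oplus B/I$. Replacing $V$ by this
quotient, we may assume $yV=0$.

Now $x+y=x\circ y$ for all $x$. Using $x*x=y*y=0$ we find
\begin{equation*}
  (x+y)\boxplus x=(x\circ y)\boxplus x=y\circ(y*x)=y\boxplus(y*x).
\end{equation*}
Applying $g$, we get $x\,\partial_yg=yg+(y*x)g$. As $g$ is the
identity on the second summand, this says that
\begin{equation}\label{eq:der}
  (y*x)g=x_i\,\partial_{y_i}\gamma_i+y_i\gamma_i
  \qquad\text{for all $x\in V$.}
\end{equation}
So $K=y*V$ is contained in $V_i$. Being an ideal for $*$, it is closed
under $\boxplus$, and thus $K\gamma_i$ is a subspace of $(V_i,+)$.
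By~\eqref{eq:der}, the image of $\partial_{y_i}\gamma_i$ is the coset
$y_i\gamma_i+K\gamma_i$.

The map $x\mapsto y*x$ is $\circ$-linear, so its nonempty fibres all
have the same size, and by~\eqref{eq:der} it depends only on $x_i$.
Hence
\begin{equation*}
  C=\Set{x\in V_i:y*x=0}
\end{equation*}
has $2^m/\Order{K}$ elements. Since $y*y=0$, we have $K\subseteq C$,
and also $y*y_i=y*y=0$, that is, $y_i\in C$. But $y_i\notin K$, as $0$
is not a value of $\partial_{y_i}\gamma_i$. It follows that
$\Order{K}^2<2^m$, as required. The fibres of $\partial_{y_i}\gamma_i$
have size $2^m/\Order{K}\ge2^{\lfloor m/2\rfloor+1}$.

\smallskip
\emph{Proof of~\eqref{h:small}.} We return to the original $V$. If
$Z=V$, then $\gamma_i$ is linear, so assume $Z\ne V$. The ideal
$J=Z\circ ZV$ generated by $Z$ is the same for the two products. It is
proper: from $V=Z\circ ZV$ we would get $V=Z\circ Z^tV$ for all $t$ by
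repeated substitution, and then $V=Z$ by nilpotency. As $J\supseteq
B$, the quotient $R=V/J$ has dimension between $1$ and $m\le5$.

With respect to either product we have $\dim R^2<\dim R/R^2$. This is
clear if $\dim R/R^2\ge3$. Otherwise $R$ is generated by one or two
elements of square zero, and $\dim R^2$ is at most $0$ or $1$
respectively. So both squares have dimension less than $(\dim R)/2$,
and together they do not span $R$. There is thus a nonzero
$\circ$-linear functional $\chi$ on $V$ that vanishes on $B$, and on
all products $xy$ and $x*y$. Its restriction to $V_i$ is nonzero, and
additive for both $+$ and $\boxplus$. In other words, $\chi$ and
$\gamma_i^{-1}\chi$ are both linear on $V_i$, and $\gamma_i$ has a
linear component.

\smallskip
\emph{Proof that $\circ$ is parallel.} As no S-box has a linear
structure, each $B_j$ is a $\circ$-subspace, and so is
$V_i=\bigcap_{j\ne i}B_j$. Comparing orders, we see that $B$ is a
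$\circ$-complement to $V_i$.

For $v\in V_i$, the $\circ$-affine maps $x\mapsto x+v$ and $x\mapsto
x\boxplus v$ leave $V_i$ invariant, so they induce linear maps on the
quotient $(V,\circ)/V_i$. They agree on $B$, and hence induce the same
map $\theta(v)$. Thus $\theta$ is a homomorphism both on $(V_i,+)$ and
on $(V_i,\boxplus)$, with elementary abelian image. If this image were
nontrivial, composing $\theta$ with a homomorphism onto $\GF(2)$ would
give a linear component of $\gamma_i$, as above. So $\theta$ is
trivial, which means that $xv\in V_i$ for all $x\in V$ and $v\in V_i$.

Each $V_i$ is therefore an ideal, and $V_iV_j=0$ for $i\ne j$. It
follows that $x=x_1\circ\dots\circ x_n$ for all $x$, and that $x\circ
y=\sum_i(x_i\circ y_i)$.
\end{proof}

\begin{lemma}\label{lem:branch}
Suppose no S-box has a linear structure, and $\rho$ is an isomorphism
$(V,\circ)\to(V,\circ')$, where $\circ$ and $\circ'$ are parallel
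hidden sums. Then $\lambda$ has branch number $2$.
\end{lemma}

\begin{proof}
Define $\diamond$ by $x\gamma\diamond y\gamma=(x\circ y)\gamma$. This
operation acts componentwise, and $\lambda$ is an isomorphism
$(V,\diamond)\to(V,\circ')$. As $\lambda$ also preserves $+$, we see
that $\diamond$ is a parallel hidden sum, and that $\lambda$ is an
isomorphism between the rings associated with $\diamond$ and $\circ'$.
Denote their products by $\star$ and $\star'$. Both rings are direct
products of the $V_i$.

If $\star$ were zero, $\diamond$ would be $+$. A nonzero $y$
annihilating the ring of $\circ$ would then satisfy
$(x+y)\gamma=(x\circ y)\gamma=x\gamma+y\gamma$ for all $x$, and some
S-box would have a linear structure. So there are $i$ and $x\in V_i$
such that $0\ne x\star V\subseteq V_i$. Now
\begin{equation*}
  (x\star V)\lambda=x\lambda\star'V=\bigoplus_j\,(x\lambda)_j\star'V_j,
\end{equation*}
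and a nonzero summand on the right lies in $V_i\lambda\cap V_j$.
\end{proof}

Theorem~\ref{th:hidden} follows from Proposition~\ref{prop:local} and
Lemma~\ref{lem:branch}, with $\circ'=\circ$.

As to Theorem~\ref{th:main}, we saw in Section~\ref{sec:prim} that
there is no infinite trail if and only if $A(\lambda)$ is primitive.
By Theorem~\ref{th:hidden}, any hidden sum for $\rho$ is parallel, and
there is none if (a), (b) or (c) holds. It remains only to apply the
equivalence of (1) and (3) in Theorem~\ref{th:general}.

\section{Primitive groups of affine type}\label{sec:example}

Here we prove Theorem~\ref{th:sharp}(2). A toy cipher with a hidden
sum and $m=3$ is given in~\cite{ACS}, and it is reported
in~\cite{ACTT} that a computer finds a primitive affine group of
degree $2^6$ generated by two elementary abelian regular subgroups.

Let $m=2s$ with $s\ge3$, let $F=\GF(2^s)$, and $V_i=F\times F$.
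Consider the involutions
\begin{equation*}
  \psi:(x,y)\mapsto(x,y+x^3),\qquad \tau:(x,y)\mapsto(y,x),
\end{equation*}
and put $\gamma_i=\psi\tau\psi$ for all $i$. The mixing layer is
\begin{equation*}
  \lambda:(x_i,y_i)_i\mapsto(x_i,\;y_i+x_1+\dots+x_n)_i,
\end{equation*}
so that all entries of $A(\lambda)$ are $1$. Writing
$\beta(x,a)=x^2a+xa^2$, we have
\begin{equation}\label{eq:conj}
  \psi\sigma_{(a,b)}\psi:(x,y)\mapsto(x+a,\;y+\beta(x,a)+b+a^3),
\end{equation}
which is an affine map. Let $\Psi$ act as $\psi$ on every component.
It commutes with $\lambda$, and $\Psi\gamma\Psi$ is linear. Hence
$\Psi G\Psi\le\AGL(V)$.

We show next that $\gamma_i$ is primitive. By the argument of
Lemma~\ref{lem:trail}, this amounts to the primitivity of the group
$H$ generated by the maps~\eqref{eq:conj} and their conjugates under
$\tau$. Taking $a=0$ we see that $H$ contains all translations of
$F\times F$. So a block containing $0$ is a subspace $U$ that is
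invariant under the linear maps
\begin{equation*}
  (x,y)\mapsto(x,y+\beta(x,a)),\qquad (x,y)\mapsto(x+\beta(y,a),y),
  \qquad\text{for $a\in F$.}
\end{equation*}
For $x\ne0$, the set $\beta(x,F)$ is the hyperplane $\Set{z\in
F:\Tr(z/x^3)=0}$, and this hyperplane determines $x^3$. Any hyperplane
of $F$ contains two nonzero elements with different cubes: for $s=3$
cubing is injective, and for $s\ge4$ there are at least seven nonzero
elements in it. Let $U\ne0$. By symmetry we may suppose that $U$
contains some $(x,y)$ with $x\ne0$. Then $U$ contains
$0\times\beta(x,F)$. It thus contains two distinct hyperplanes of
$F\times0$, hence all of $F\times0$, and then also $0\times F$. So $H$
is primitive, and by Section~\ref{sec:prim} so is $G$.

Finally, $(x,y)\gamma_i=(u,x+u^3)$, where $u=y+x^3$, and the pair
$(x,u)$ determines $(x,y)$. Consider the derivative in the direction
$(a,b)\ne0$. If $a\ne0$, its first coordinate is $b+a^3+\beta(x,a)$,
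whose value leaves at most two choices for $x$. If $a=0$, its second
coordinate is $b^3+\beta(u,b)$, whose value leaves at most two choices
for $u$. The differential uniformity is thus at most $2^{s+1}$, and
equality holds by Theorem~\ref{th:hidden}.

\section{Arbitrary S-boxes}\label{sec:algorithm}

In this section we complete the proof of Theorem~\ref{th:general}, by
reducing the question whether $G=\Alt(V)$ to three tests. The division
of labour between the first two follows the search for subspace trails
of Leander, Tezcan and Wiemer~\cite{LTW}.

Let $Z=\bigoplus_iZ_i$ now denote the subspace consisting of $0$ and
the linear structures of $\gamma$. Note that $\rho$ is additive on
$Z$. For a subspace $U$, let $U^+$ be the span of the images of the
$\partial_u\rho$, for $u\in U$, and let $U^{+c}$ be the result of
applying this operation $c$ times. We have $U\rho\subseteq U^+$, and
$\rho$ carries $U$ to $U^+$ if the two have the same dimension. The
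group $G$ acts on the functions $V\to\GF(2)$ by composition.

\begin{proposition}\label{prop:tests}
$G=\Alt(V)$ if and only if the following hold.
\begin{enumerate}
\item[(i)] The only subspace $Y$ of $Z$ with $Y\rho=Y$ is $0$.
\item[(ii)] For all $i$, all $0\ne v\in V_i$ and all $1\le c\le d$,
  the smallest subspace $U$ such that $v\lambda\in U$ and
  $U^{+c}\subseteq U$ is $V$.
\item[(iii)] For all $i$ and all nonzero linear functionals $\phi$ on
  $V_i$, the smallest $G$-invariant space of functions that contains
  $\pi_i\phi$ has dimension greater than $d+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) fails, then either $Y=V$ and $\rho$ is linear, or $Y,Y,\dots$
is an infinite trail. If (ii) fails, then $U,U^+,U^{+2},\dots$ all
have the same dimension, and form an infinite trail. So $G=\Alt(V)$
implies (i) and (ii). It implies (iii) as well, because the orbit of
$\pi_i\phi$ under $\Alt(V)$ has $\binom{2^d}{2^{d-1}}>2^{d+1}$
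elements.

Conversely, assume (i), (ii) and (iii). We claim that there is no
infinite trail $(U_h)$ of period $c\le d$. If all the $U_h$ lie in
$Z$, their sum contradicts~(i). Otherwise some $U_h$ contains an
element $u\notin Z$. By~\eqref{eq:brick}, $U_{h+1}$ then contains
$v\lambda$ for a nonzero $v$ in some $V_i$, and this contradicts~(ii).

The case $c=1$ of the claim shows that $G$ is primitive. Suppose $G$
is as in case~\eqref{Li:wr} of Theorem~\ref{th:Li}. The partition of
$V$ into the orbits of $S_j$ is invariant under $S\ge T$, so it
consists of the cosets of a subspace. As $\rho$ permutes these $c\le
d$ partitions, we obtain a trail that we have just excluded.

We are left with the possibility that $\rho$ has a hidden sum $\circ$.
The $\circ$-affine functions $V\to\GF(2)$ then form a $G$-invariant
space $\mathcal F$ of dimension $d+1$, which contains the constants
and is closed under derivatives. A function of degree at least $2$ has
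a nonconstant derivative of smaller degree. So the space $L$ of the
ordinary linear functionals in $\mathcal F$ is not zero.

Suppose $\rho\phi$ is linear for every $\phi\in L$. Then $G$ permutes
the cosets of the common kernel of $L$. By primitivity this kernel is
zero, so $\rho$ is linear, against~(i). Hence there is $\phi\in L$ for
which
\begin{equation*}
  x\rho\phi=\sum_i x_i\gamma_i\lambda\phi
\end{equation*}
is not linear, and some summand, say the $i$-th, has degree at least
$2$. A derivative in a direction of $V_i$ kills all the other
summands. Repeated derivatives of this kind, and the addition of a
constant, produce in $\mathcal F$ a nonzero linear function of $x_i$
alone. This contradicts~(iii).
\end{proof}

It remains to show that the tests can be run in time polynomial in $n$
and $2^m$.

For (i), read the $Z_i$ off the tables. Start from $Y=Z$, and replace
$Y$ by $\Set{y\in Y:y\rho\in Y}$ until it no longer changes. This
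takes at most $d$ steps of linear algebra, and yields the largest
subspace of $Z$ invariant under $\rho$.

For (ii), note that
$x\,\partial_{u+u'}\rho=(x+u')\,\partial_u\rho+x\,\partial_{u'}\rho$.
Hence $U^+\lambda^{-1}$ is spanned by the vectors $u\gamma$ and the
vectors~\eqref{eq:brick}, with $u$ running over a basis of $U$. Start
from $U=\Span{v\lambda}$, and replace $U$ by $U+U^{+c}$ at most $d$
times. There are fewer than $dn2^m$ pairs $(v,c)$ to consider.

For (iii), we need to compute with functions on $V$ without listing
their $2^d$ values. Say that a function is \emph{given in width $w$}
if it is presented as a product of matrices
\begin{equation*}
  x\mapsto M_1(x_1)M_2(x_2)\cdots M_n(x_n),
\end{equation*}
each with at most $w$ rows and columns, the tables of the $M_i$ being
known. Its translates are then given in the same width.

The linear relations among functions $f_1,\dots,f_t$ given in width
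$w$ can be found in time polynomial in $n$, $2^m$, $t$ and $w$, by the
following method (see~\cite{RS}). Using block diagonal matrices, write
\begin{equation*}
  (xf_1,\dots,xf_t)=(1,\dots,1)\,D_1(x_1)\cdots D_n(x_n).
\end{equation*}
For $j=1,\dots,n$ in turn, compute a basis of the span of all the rows
$(1,\dots,1)D_1(x_1)\cdots D_j(x_j)$, by multiplying the previous
basis by the $2^m$ matrices $D_j(x_j)$. The relations are the vectors
orthogonal to the last span.

Now let $\mathcal E$ be a $T$-invariant space of functions, of
dimension at most $d+1$, and let $e(x)$ be the row of the values at
$x$ of a basis of $\mathcal E$. Then $e(x+v)=e(x)R(v)$ for a matrix
representation $R$ of $(V,+)$. We store $\mathcal E$ as the row $e(0)$
together with the matrices $R(v)$, for $v$ in a basis of $V$. Since
\begin{equation*}
  e(x)=e(0)R(x_1)\cdots R(x_n),\qquad
  e(x\rho)=e(0)R(x_1\gamma_1\lambda)\cdots R(x_n\gamma_n\lambda),
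\end{equation*}
the basis functions $f$, and the functions $\rho f$, are given in
width $d+1$. To all these functions we adjoin, one at a time,
translates by basis vectors of $V$ that are not yet in their span. We
stop when the dimension exceeds $d+1$, or when the span $\mathcal E'$
is $T$-invariant. In the latter case the linear relations provide the
matrices for $\mathcal E'$, which we store in the same way, so that
widths never exceed $d+1$. If $\mathcal E'=\mathcal E$, this space is
$G$-invariant; otherwise we repeat with $\mathcal E'$. Starting from
$\mathcal E=\Span{1,\pi_i\phi}$, at most $d$ repetitions decide~(iii)
for $\phi$, and there are fewer than $n2^m$ choices of $i$ and $\phi$.
The proof of Theorem~\ref{th:general} is complete.

\section{Rounds that differ}\label{sec:rounds}

Consider finally a cipher with rounds $\rho_1,\dots,\rho_\ell$, where
each $\rho_h$ consists of its own layer of S-boxes, followed by its
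own mixing layer $\lambda_h$. The encryption functions with
independent subkeys are
\begin{equation*}
  E_k=\sigma_{k_0}\rho_1\sigma_{k_1}\cdots\rho_\ell\sigma_{k_\ell},
  \qquad k\in V^{\ell+1}.
\end{equation*}
In the notation of Section~\ref{sec:prim}, $E_kE_0^{-1}$ is the
product of the $P_h\sigma_{k_h}P_h^{-1}$. So the $E_kE_0^{-1}$
generate the group $N$ of~\eqref{eq:N}, and the $E_k$ generate
$\Gamma=\Span{N,P_\ell}$. Omitting $k_0$ does not change $\Gamma$.

\begin{theorem}\label{th:rounds}
Suppose that all the S-boxes of all the rounds are primitive. Suppose
also that one of them satisfies condition~\textup{(a)} of
Theorem~\ref{th:main}, or that $m\le5$, or that some $\lambda_h$ with
$h<\ell$ has branch number at least $3$.
\begin{enumerate}
\item $N=\Alt(V)$ if and only if there is no wall $W$ such that
  $W\lambda_1\cdots\lambda_h$ is a wall for all $h<\ell$.
\item $\Gamma=\Alt(V)$ if and only if $A(\lambda_1)\cdots
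  A(\lambda_\ell)$ is primitive.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:trail} and~\ref{lem:wall}, $N$ is primitive if and
only if there is no wall as in~(1). By Lemma~\ref{lem:ons}, to
prove~(1) it is enough to show that $N\le\AGL(V,\circ)$ is impossible.
Assume this inclusion, and define $\circ_h$ by $xP_h\circ_h
yP_h=(x\circ y)P_h$. Each $\circ_h$ is a hidden sum, and $\rho_h$ is
an isomorphism $(V,\circ_{h-1})\to(V,\circ_h)$.
Proposition~\ref{prop:local} thus applies to $\circ_{h-1}$ and the
S-boxes of round $h$. It shows that no S-box satisfies~(a), that
$m\ge6$, and that $\circ_0,\dots,\circ_{\ell-1}$ are parallel. By
Lemma~\ref{lem:branch}, $\lambda_1,\dots,\lambda_{\ell-1}$ have branch
number $2$. This contradicts our hypotheses.

For (2), extend the sequence of rounds periodically, and let
$N_\infty$ be the group~\eqref{eq:N} of the infinite sequence. Since
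$P_{h+\ell}=P_\ell P_h$, this is a nontrivial normal subgroup of
$\Gamma$. So $\Gamma=\Alt(V)$ if and only if $N_\infty=\Alt(V)$. The
proof of~(1) applies to the infinite sequence as well, and
Lemma~\ref{lem:matrix} concludes the argument.
\end{proof}

It is observed in~\cite{Cal} that the S-boxes of SERPENT, which vary
with the round, are differentially $4$-uniform and have no linear
components, and that its mixing layers satisfy the condition in~(1).
Hence SERPENT with independent subkeys generates the alternating
group.

Part~(1) also applies to some key schedules. Suppose that, on a
suitable set of keys, the subkeys $k_j,\dots,k_{j+t}$ range over
$V^{t+1}$ while all the others stay fixed. Then the group generated by
the actual encryption functions contains a conjugate of the group $N$
of the rounds $j+1,\dots,j+t$. If these rounds satisfy the hypotheses
of Theorem~\ref{th:rounds} and the condition in~(1), that group is
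therefore $\Alt(V)$. When $\lambda_{j+1}$ maps no wall to a wall, one
can take $t=2$; in this situation primitivity was proved
in~\cite{Calkey}.

\end{document}
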